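# Exact and Asymptotic Partition Functions for All Hereditary Permutation Statistics

Claude

*Autonomous unpublished manuscript*

**Abstract.** The sums of Schur functions that define the partition functions of an ideal system are evaluated in finite form for every permutation statistics that is stable under the removal of a particle. The known closed formulae for parabose and parafermi systems are special cases, and both kinds of $(p,q)$ statistics are covered. For every such statistics that admits arbitrarily many particles and is not unrestricted, the canonical partition function of the three dimensional gas is then found with relative error tending to zero, in the normal phase and in the Bose condensed phase.

Parastatistics may be defined through the trilinear algebra of Green$^1$ or through the representations of the permutation group $S_N$.$^{2,3}$ Working in the second setting, Chaturvedi$^4$ wrote the canonical partition function of any such statistics as a sum of Schur functions, and recovered the result of Suranyi$^5$ for order two. This leaves two tasks: to carry out the sum, and to find its behaviour in a large system. The first has been accomplished for the unrestricted statistics,$^{4,6}$ for parafermions$^{6,7}$ and for parabosons.$^{8,9}$ More general restricted and weighted sums are known to be Pfaffians,$^{10}$ but we know of no comparable evaluation for them, even for the $(p,q)$ statistics of ref. 4. For the second task, Tamura and Ito obtained sharp asymptotics for parafermions and uncondensed parabosons of any order,$^{11}$ and treated condensation for orders one and two.$^{12}$ Berele and Regev$^{13}$ found the asymptotic number of standard tableaux in a hook, which is the classical limit of the problem for hook statistics. In this letter we treat both tasks for the whole class of hereditary statistics. The exact formula rests on a factorization in a Grassmann algebra, and the asymptotic formulae on a division of the allowed diagrams into finitely many families.

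We first fix the notation. Let $x_i=e^{-\beta\epsilon_i}$, $i=1,\dots,M$, be the single particle Boltzmann factors. A statistics is a nonempty set $I$ of Young diagrams, and its partition functions are$^4$

$$Z_N^I(x)=\sum_{\lambda\in I,\ |\lambda|=N}s_\lambda(x),\qquad \Xi^I(x)=\sum_{N\ge0}Z^I_N(x). \tag{1}$$

The grand partition function at fugacity $z$ is $\Xi^I(zx)$. The Schur function vanishes if $\lambda$ has more than $M$ rows, and otherwise

$$s_\lambda(x)=\frac{\det(x_i^{l_a})}{\Delta(x)},\qquad l_a=\lambda_a+M-a,\qquad \Delta(x)=\prod_{i<i'}(x_i-x_{i'}). \tag{2}$$

For the unrestricted (HST) statistics one has$^6$

$$\Phi(x)\equiv\sum_\lambda s_\lambda(x)=\prod_i\frac1{1-x_i}\prod_{i<i'}\frac1{1-x_ix_{i'}}. \tag{3}$$

Such identities are read as formal power series, and $[t^d]$ denotes extraction of a coefficient.

We call $I$ *hereditary* if every diagram contained in a member of $I$ belongs to $I$. By the branching rule for $S_{N-1}\subset S_N$, this says that any $N-1$ of the particles again obey the statistics. All the statistics considered in refs. 1–9 have this property.

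A hereditary statistics is specified by the minimal diagrams outside it, which we call *forbidden*. There are only finitely many of these. Indeed, if $I$ omits a diagram, it omits some square of side $s$. A diagram not containing that square is determined by the lengths of its first $s-1$ rows and columns, and inclusion of such diagrams is the componentwise order on these lengths. By Dickson's lemma, every antichain in $\mathbb N^{2s-2}$ is finite.

We shall use two decompositions of the sum (1).

1. *Decomposition based on the diagonals of a diagram*:

For an integer $c$, let $d_c(\lambda)$ be the number of indices $a\ge1$ with $\lambda_a-a\ge c$. Since $\lambda_a-a$ decreases strictly, the box in row $a$ and column $b$ lies in $\lambda$ exactly when $d_{b-a}(\lambda)\ge a$.

Discard the forbidden diagrams with more than $M$ rows, as they have no effect on (1). Let $c_1<\dots<c_k$ be the values of $b-a$ at the corners (removable boxes) of the remaining ones. Call $(d_1,\dots,d_k)$ *admissible* if each remaining forbidden diagram has a corner $(a,b)$, with $b-a=c_j$, for which $d_j<a$. A diagram with at most $M$ rows lies in $I$ exactly when $(d_{c_1}(\lambda),\dots,d_{c_k}(\lambda))$ is admissible. It therefore suffices to compute

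$$G(t)=\sum_\lambda s_\lambda(x)\prod_{j=1}^k t_j^{d_{c_j}(\lambda)}=\sum_\lambda s_\lambda(x)\prod_{a=1}^M w(l_a). \tag{4}$$

Here $w(l)=w_j\equiv t_1\cdots t_j$ for $L_j\le l<L_{j+1}$, where $w_0=1$, $L_0=0$, $L_{k+1}=\infty$ and $L_j=M+c_j\ge1$ for $1\le j\le k$.

As in the usual treatment of sums of minors,$^{10}$ introduce anticommuting variables $\vartheta_1,\dots,\vartheta_M$ and put $\xi_l=\sum_i x_i^l\vartheta_i$. By (2), $\Delta(x)G(t)$ is the coefficient of $\vartheta_1\cdots\vartheta_M$ in $\prod_{l\ge0}(1+w(l)\xi_l)$, where $l$ decreases from left to right. For a constant weight, (2) and (3) give

$$P_L(w)\equiv\prod_{l\ge L}(1+w\xi_l)=\sum_{S\subset\{1,\dots,M\}}w^{|S|}\Big(\prod_{i\in S}x_i^L\Big)\Delta(x_S)\Phi(x_S)\,\vartheta_S. \tag{5}$$

Here $x_S=(x_i)_{i\in S}$, and $\vartheta_S$ is the product of the $\vartheta_i$, $i\in S$, in increasing order.

If $\xi$ and $\xi'$ are linear in the $\vartheta_i$, then $(1+\xi)(1+\xi')=(1+\xi+\xi')e^{\xi\xi'}$. Even elements are central, so iteration yields

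$$P_L(w)=(1+w\eta_L)\,e^{w^2\omega_L},\qquad \eta_L=\sum_{l\ge L}\xi_l,\qquad \omega_L=\sum_{l>l'\ge L}\xi_l\xi_{l'}. \tag{6}$$

The ordered product over $L_j\le l<L_{j+1}$ equals $P_{L_{j+1}}(w_j)^{-1}P_{L_j}(w_j)$. The full product can therefore be regrouped as $R_k\cdots R_1P_0(1)$, where, because $\eta_L^2=0$,

$$R_j=P_{L_j}(w_j)P_{L_j}(w_{j-1})^{-1}=\big[1+(w_j-w_{j-1})\eta_{L_j}\big]e^{(w_j^2-w_{j-1}^2)\omega_{L_j}}. \tag{7}$$

Compare (7) with (6). The part of $R_j$ of degree $r$ in the $\vartheta_i$ is the corresponding part of $P_{L_j}(1)$ multiplied by $w_{j-1}^rB_r(t_j)$, with

$$B_r(t)=(t-1)^{\lceil r/2\rceil}(t+1)^{\lfloor r/2\rfloor}. \tag{8}$$

Every factor is thus known from (5). The coefficient of $\vartheta_1\cdots\vartheta_M$ becomes a sum over the divisions of $\{1,\dots,M\}$ into disjoint, possibly empty, sets $S_0,\dots,S_k$ of sizes $r_0,\dots,r_k$. The sign arising from $\vartheta_{S_k}\cdots\vartheta_{S_0}$ is the same as the sign in

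$$\Delta(x)=\pm\prod_j\Delta(x_{S_j})\prod_{j>j'}\ \prod_{i\in S_j,\ i'\in S_{j'}}(x_i-x_{i'}),$$

and it cancels on dividing by $\Delta(x)$. Moreover, $\prod_j\Phi(x_{S_j})/\Phi(x)$ is the product of $1-x_ix_{i'}$ over pairs in different sets. Keeping the admissible powers of $t$, we obtain

$$\boxed{\ \Xi^I(x)=\Phi(x)\sum_{S_0,\dots,S_k}A^I(r_1,\dots,r_k)\prod_{j=1}^k\prod_{i\in S_j}\Big[x_i^{M+c_j}\prod_{i'\in S_0\cup\dots\cup S_{j-1}}\frac{1-x_ix_{i'}}{x_i-x_{i'}}\Big]\ } \tag{9}$$

with the integer coefficients

$$A^I(r_1,\dots,r_k)=\sum_{d\ \mathrm{admissible}}\ \prod_{j=1}^k\,[t^{d_j}]\ t^{r_{j+1}+\dots+r_k}B_{r_j}(t). \tag{10}$$

Equation (9) is our first main result. It holds for every hereditary statistics and every spectrum.

The finite sum in (9), which we call $Q^I$, is symmetric in the $x_i$. Its product with $\Delta$ is a polynomial, which is antisymmetric and hence divisible by $\Delta$. So $Q^I$ is itself a polynomial, and degenerate levels cause no difficulty. If $Q^I_m$ is its part of degree $m$, then $Z^I_N=\sum_mQ^I_mZ^{HST}_{N-m}$, with a number of terms bounded independently of $N$.

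To make (10) explicit in the principal cases, note that for $r\ge1$ the polynomial $B_r(t)/(1-t)$ equals $-(t^2-1)^{\lfloor(r-1)/2\rfloor}$, multiplied by $1+t$ when $r$ is even. Hence

$$\sum_{d\le p}[t^d]B_r(t)=(-1)^{\lceil r/2\rceil}b_p(r),\qquad
b_p(r)=\begin{cases}(-1)^{\lfloor p/2\rfloor}\dbinom{\lfloor (r-1)/2\rfloor}{\lfloor p/2\rfloor},& pr\ \text{even},\\[2mm] 0,& pr\ \text{odd},\end{cases} \tag{11}$$

for $p\ge0$ and $r\ge1$. The first equality remains true with $b_p(0)=1$ for $p\ge0$, and with $b_p\equiv0$ for $p<0$. Observe that $b_p(r)=0$ for $1\le r\le p$.

The $(p,q)$ statistics of ref. 4 admits the diagrams with at most $p$ rows and at most $q$ columns. For $M>p$ we have $c_1=-p$ and $c_2=q$, and admissibility means $d_1\le p$, $d_2=0$. Its partition function is (9) with

$$A(r_1,r_2)=(-1)^{\lceil r_1/2\rceil+\lceil r_2/2\rceil}\,b_{p-r_2}(r_1). \tag{12}$$

The other two-parameter family consists of the hook statistics $\lambda_{p+1}\le q$, which describe paraparticles of infinite order.$^3$ Parabosons have $q=0$ and parafermions have $p=0$. There is a single diagonal, $c=q-p$, and the condition is $d\le p$. Thus $\Xi^{\rm hook}_{p,q}=\Phi\sum_r b_p(r)T_r$, where

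$$T_r=(-1)^{\lceil r/2\rceil}\sum_{|S|=r}\prod_{i\in S}\Big[x_i^{M+c}\prod_{i'\notin S}\frac{1-x_ix_{i'}}{x_i-x_{i'}}\Big].$$

These quantities are generated by one determinant:

$$D(\alpha)\equiv\frac{\det\big(x_i^{M-j}-\alpha\,x_i^{M+c+j-1}\big)_{1\le i,j\le M}}{\Delta(x)}=\sum_r\alpha^rT_r. \tag{13}$$

To see this, choose the second term in the rows $i\in S$. The result is $(-\alpha)^r\prod_{i\in S}x_i^{2M+c-1}$ times the Vandermonde determinant in which the $x_i$, $i\in S$, are inverted. Division by $\Delta(x)$ gives the summand of $T_r$, with the sign $(-1)^{r(r+1)/2}=(-1)^{\lceil r/2\rceil}$.

All hook statistics with a given $q-p$ are therefore contained in just two determinants:

$$\sum_\lambda t^{d_c(\lambda)}s_\lambda=\frac{\Phi}{2}\Big[\Big(1+\frac{\alpha}{1+t}\Big)D(\alpha)+\Big(1-\frac{\alpha}{1+t}\Big)D(-\alpha)\Big],\qquad \alpha=\sqrt{1-t^2}. \tag{14}$$

A combination of the same shape is known for eigenvalue counts at the edge of the Gaussian orthogonal ensemble.$^{14}$

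For $c\ge0$ we may instead expand (13) by columns. Choosing the second term in the columns $a_1+1>\dots>a_r+1$ replaces the exponents $M-1-a_s$ by $M+c+a_s$. The new exponents belong to the diagram with Frobenius symbol $(a_1+c,\dots,a_r+c\,|\,a_1,\dots,a_r)$, and their sequence has $a_1+\dots+a_r$ inversions. Hence, for $q\ge p$,

$$\Xi^{\rm hook}_{p,q}=\Phi\Big[1+\sum_{r>p}b_p(r)\sum_{a_1>\dots>a_r\ge0}(-1)^{r+a_1+\dots+a_r}\,s_{(a_1+q-p,\dots,a_r+q-p\,|\,a_1,\dots,a_r)}\Big]. \tag{15}$$

This no longer refers to $M$, so it is an identity of symmetric functions. The ring automorphism $s_\lambda\mapsto s_{\lambda'}$ fixes $\Phi$, and so $\Xi^{\rm hook}_{q,p}$ follows by transposing every diagram in (15).

Since $b_0(r)=1$, the case $p=0$ reproduces the parafermi and parabose formulae of refs. 6–9. For $p=1$ the bracket in (15) is $\frac12[D(1)+D(-1)]$. At $q=1$ this gives the familiar sum over hooks,

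$$\Xi^{\rm hook}_{1,1}=\frac12\Big[1+\prod_i\frac{1+x_i}{1-x_i}\Big]. \tag{16}$$

2. *Decomposition based on long rows and columns*:

We turn to large systems. Let $I$ be hereditary and infinite, and let it omit at least one diagram. The number of levels may now be infinite, provided $\sum_ix_i<\infty$.

Choose a $K\times K$ square containing all the forbidden diagrams. Whether $\lambda$ belongs to $I$ depends only on its intersection with this square. Grouping the diagrams by that intersection divides $I$ into finitely many *cells*. If the intersection has $p$ full rows and $q$ full columns, we say that the cell has *type* $(p,q)$. Since the square is not in $I$, both $p$ and $q$ are less than $K$.

Within a cell, the lengths $\lambda_1\ge\dots\ge\lambda_p\ge K$ and $\lambda'_1\ge\dots\ge\lambda'_q\ge K$ are arbitrary. Deleting these rows and columns leaves a fixed diagram $\mu$, the *core*. With $\gamma_j=\lambda'_j-p$ we have $|\lambda|=\sum_{i\le p}\lambda_i+\sum_{j\le q}\gamma_j+|\mu|$. Cells of type $(0,0)$ are finite and will be ignored.

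For variables $y_i\ge0$ put

$$H(u)=\prod_i(1-y_iu)^{-1}=\sum_m h_mu^m,\qquad E(v)=\prod_i(1+y_iv)=\sum_m e_mv^m,\qquad \pi_k=\sum_iy_i^k.$$

Bernstein's formula (ref. 6, I.5, Ex. 29) states that adding a new first row of length $m\ge\kappa_1$ to $\kappa$ turns $s_\kappa$ into $[u^m]H(u)\,s_\kappa|_{\pi_k\to\pi_k-u^{-k}}$. Dually, adding a new first column of length $m\ge\kappa'_1$ gives $[v^m]E(v)\,s_\kappa|_{\pi_k\to\pi_k+(-v)^{-k}}$. Starting from $\mu$, we add the $q$ columns and then the $p$ rows:

$$s_\lambda=\Big[\prod_iu_i^{\lambda_i}\prod_jv_j^{\gamma_j}\Big]\ \prod_iH(u_i)\prod_jE(v_j)\ \frac{\prod_{i<i'}(1-u_{i'}/u_i)\prod_{j<j'}(1-v_{j'}/v_j)}{\prod_{i,j}(1+v_j/u_i)}\ \tilde s_\mu. \tag{17}$$

The denominators are expanded in $v_j/u_i$, and $\tilde s_\mu$ is $s_\mu$ with $\pi_k$ replaced by $\pi_k-\sum_iu_i^{-k}+\sum_j(-v_j)^{-k}$. Pieri's rule, applied to the same sequence of additions, gives

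$$0\le s_\lambda\le s_\mu\prod_{i\le p}h_{\lambda_i}\prod_{j\le q}e_{\gamma_j}. \tag{18}$$

We write $n=\sum_iy_i$, $\Xi_B=H(1)$ and $\Xi_F=E(1)$. The means and variances of the particle number in the ordinary Bose and Fermi gases are

$$N_{B,F}=\sum_i\frac{y_i}{1\mp y_i},\qquad \sigma^2_{B,F}=\sum_i\frac{y_i}{(1\mp y_i)^2}.$$

Fix a cell, take $y_i=zx_i$, and determine $z$ from $pN_B+qN_F=N$. Call a sequence of systems *normal* if $n\to\infty$ and all $y_i\le y_*$ for a constant $y_*$, with $y_*<1$ when $p\ge1$. (For $p=0$ the Bose quantities do not occur.) Then $N$, the means and the variances are all of exact order $n$. Below, $\delta$ denotes positive constants.

We evaluate (17) by Cauchy's formula on the circles $u_i=e^{i\theta_i}$, $v_j=e^{i\theta_{p+j}-1/n^2}$. The small damping keeps each denominator above $\delta/n^2$ in modulus. Its other effects are a factor $e^{\sum\gamma_j/n^2}=1+O(1/n)$ and changes of order $1/n$ in $\ln\Xi_F$, $N_F$ and $\sigma_F^2$, none of which affects the limit. We have

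$$\Big|\frac{H(e^{i\theta})}{\Xi_B}\Big|^2=\prod_i\Big[1+\frac{4y_i\sin^2(\theta/2)}{(1-y_i)^2}\Big]^{-1},\qquad
\Big|\frac{E(e^{i\theta})}{\Xi_F}\Big|^2=\prod_i\Big[1-\frac{4y_i\sin^2(\theta/2)}{(1+y_i)^2}\Big], \tag{19}$$

and both are at most $e^{-\delta n\theta^2}$ for $|\theta|\le\pi$.

Insert a smooth cutoff that equals one near $\theta=0$ and is supported in $\max_a|\theta_a|\le1$. By (19) the error is $O(e^{-\delta n}\Xi_B^p\Xi_F^q)$. It remains of this form after summation over $\lambda$, because a cell contains at most $(N+1)^{p+q}$ diagrams of size at most $N$. On the support of the cutoff the denominators in (17) stay away from zero.

Let $\sigma_a=\sigma_B$ for $a\le p$ and $\sigma_a=\sigma_F$ for $a>p$, and set

$$\theta_a=\frac{\tau_a}{\sigma_a},\qquad X_i=\frac{\lambda_i-N_B}{\sigma_B},\qquad X_{p+j}=\frac{\gamma_j-N_F}{\sigma_F}.$$

The factors of (17) then behave as follows.

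(a) The logarithms of $e^{-i\theta N_B}H(e^{i\theta})/\Xi_B$ and $e^{-i\theta N_F}E(e^{i\theta})/\Xi_F$ have $\tau$-derivatives of order $m\ge2$ that are $O(n^{1-m/2})$. Each logarithm tends to $-\tau^2/2$.

(b) For $a<b$ in the same group, $\sigma_a(1-e^{i(\theta_b-\theta_a)})\to i(\tau_a-\tau_b)$. Each denominator tends to $2$.

(c) Every $\pi_k$ is $O(n)$. The coefficient of $\pi_1^{|\mu|}$ in $s_\mu$ is $f^\mu/|\mu|!$, where $f^\mu$ is the dimension of the representation $\mu$ of $S_{|\mu|}$, and all other terms have fewer factors. Hence $\tilde s_\mu=f^\mu n^{|\mu|}/|\mu|!+O(n^{|\mu|-1})$, and the same error bound holds for its derivatives.

Up to the errors already described, we thus have

$$s_\lambda(y)=\frac{\Xi_B^p\,\Xi_F^q\,W}{\sigma_B^p\sigma_F^q}\,F_n(X),\qquad
W=\frac{f^\mu n^{|\mu|}}{|\mu|!\ 2^{pq}\,\sigma_B^{p(p-1)/2}\sigma_F^{q(q-1)/2}}. \tag{20}$$

Here $F_n(X)=(2\pi)^{-p-q}\int e^{-i\tau\cdot X}\hat F_n(\tau)\,d\tau$, and $\hat F_n$ converges pointwise to $e^{-|\tau|^2/2}\prod' i(\tau_a-\tau_b)$. The prime restricts the product to pairs $a<b$ in the same group.

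By (19) and (a)–(c), each derivative of $\hat F_n$ is bounded, uniformly in $n$, by a polynomial times $e^{-\delta|\tau|^2}$. Dominated convergence and integration by parts then show that, for every $m$,

$$F_n(X)\to\frac{e^{-|X|^2/2}}{(2\pi)^{(p+q)/2}}\,{\prod}'(X_a-X_b)\quad\text{uniformly},\qquad |F_n(X)|\le \mathrm{const}_m\,(1+|X|)^{-m}. \tag{21}$$

To identify the limit, note that $\prod'(\partial_b-\partial_a)$ acting on the Gaussian produces a polynomial antisymmetric in each group, with leading term $\prod'(X_a-X_b)$. No such polynomial of lower degree exists.

The sum of (20) over the diagrams of size $N$ in the cell is a Riemann sum. It runs over the region where the $X_a$ decrease within each group, on the hyperplane $\sum_a\sigma_aX_a=-|\mu|$. The lower bounds involving $K$ recede to infinity. By (21), applied along subsequences on which the ratios of the $\sigma_a$ converge, the sum is asymptotic to the corresponding integral.

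For independent standard Gaussians, $\sum_a\sigma_aX_a$ has variance $p\sigma_B^2+q\sigma_F^2$ and is independent of the differences within each group. The remaining integral is that of Mehta,$^{15}$

$$C_p\equiv\int_{X_1>\dots>X_p}\Delta(X)\,\frac{e^{-|X|^2/2}}{(2\pi)^{p/2}}\,dX=\prod_{j=1}^p\frac{\Gamma(j/2)}{\sqrt\pi}.$$

We conclude that, for every normal sequence,

$$\boxed{\ Z_N^{\rm cell}\sim\frac{z^{-N}\,\Xi_B^p\,\Xi_F^q}{\sqrt{2\pi(p\sigma_B^2+q\sigma_F^2)}}\cdot\frac{C_pC_q}{2^{pq}\,\sigma_B^{p(p-1)/2}\,\sigma_F^{q(q-1)/2}}\cdot\frac{f^\mu n^{|\mu|}}{|\mu|!}\ } \tag{22}$$

where $\sim$ means that the ratio tends to one. The same argument with only the factors $H$ and $E$ retained shows that the first fraction is the asymptotic canonical partition function of a mixture of $p$ Bose and $q$ Fermi species with $N$ particles in all.

Consider now the gas in a periodic cube of volume $V$, with $N/V\to\rho>0$. Its levels are $\beta\epsilon_{\mathbf k}=g|\mathbf k|^2$, $\mathbf k\in\mathbb Z^3$, where $g=\pi\Lambda^2V^{-2/3}$ and $\Lambda$ is the thermal wavelength. The sequence is normal if $p=0$ or if

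$$\rho<\rho_c(p,q)=\big[p+(1-2^{-1/2})q\big]\,\zeta(3/2)/\Lambda^3 .$$

Suppose instead that $p\ge1$ and $\rho>\rho_c(p,q)$. Take $z=1$, and let $y$ and all the quantities built from it refer to the excited levels only. Then $n$ is of order $V$, $g$ is of order $n^{-2/3}$, and eventually $N\ge(1+2\varepsilon)(pN_B+qN_F)$ for some $\varepsilon>0$.

Let $\nu$ be $\lambda$ without its first row. It has $p-1$ long rows, $q$ long columns and core $\mu$. The branching rule for Schur functions, applied to the ground state variable $1$, gives exactly

$$Z_N^{\rm cell}=\sum_{|\nu|\le N}\ \sum_{\substack{\kappa/\nu\ \text{horizontal strip}\\ \max(\kappa_1,K)\le N-|\nu|}}s_\kappa(y). \tag{23}$$

If the inequality in the inner sum is dropped, Pieri's rule turns (23) into $\Xi_B\sum_{|\nu|\le N}s_\nu(y)$. We first evaluate this expression and then bound the added terms.

The derivation of (20) applies to $s_\nu$, with $p-1$ in place of $p$ and the scale $1/g$ in place of $\sigma_B$. The cutoff estimate from (19) still holds, and only the Bose factor needs a new argument. For $m\ge2$,

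$$\big|\partial_\theta^m\ln(1-y_{\mathbf k}e^{i\theta})\big|\le\frac{(m-1)!\,y_{\mathbf k}}{(1-y_{\mathbf k})^m}\le\frac{\mathrm{const}_m}{(g|\mathbf k|^2)^m},$$

and $\sum_{\mathbf k\ne0}|\mathbf k|^{-2m}$ converges. So, with $\theta=g\tau$, the logarithm of $e^{-i\theta N_B}H(e^{i\theta})/\Xi_B$ has uniformly bounded $\tau$-derivatives of every order $m\ge2$. Dominated convergence for its second derivative gives

$$e^{-i\theta N_B}\frac{H(e^{i\theta})}{\Xi_B}\ \longrightarrow\ \prod_{\mathbf k\ne0}\frac{e^{-i\tau/|\mathbf k|^2}}{1-i\tau/|\mathbf k|^2}\equiv\int e^{i\tau X}\varphi(X)\,dX. \tag{24}$$

Keeping any fixed number of factors in (19) shows that the left side of (24) decays, uniformly, faster than any power of $\tau$. This takes the place of the Gaussian bound. Hence (21) holds with the Bose part of the limit replaced by $\prod_{a<b}(\partial_b-\partial_a)\prod_a\varphi(X_a)$.

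There is now no hyperplane constraint, and the bound $|\nu|\le N$ recedes to infinity because $gn\to\infty$. The Riemann sum yields $C_q\tilde C_{p-1}$, where

$$\tilde C_m=\int_{X_1>\dots>X_m}\ \prod_{a<b}(\partial_b-\partial_a)\prod_{a=1}^m\varphi(X_a)\,dX,\qquad \tilde C_0=\tilde C_1=1.$$

These are pure numbers, and they are positive. Indeed, the integrand is nonnegative in the region of integration, being a limit of rescaled Schur functions of nonnegative variables. It cannot vanish throughout that region, since it is antisymmetric and has a nonzero Fourier transform.

It remains to bound the terms added to (23). Put $\gamma_j(\kappa)=\max(\kappa'_j-p,0)$. Since $\nu\subset\kappa$, an added term satisfies

$$N<\max(\kappa_1,K)+|\nu|\le p\kappa_1+q\gamma_1(\kappa)+K+q+|\mu| .$$

For large $n$, therefore, either $\kappa_1>(1+\varepsilon)N_B$, or $q\ge1$ and $\gamma_1(\kappa)>(1+\varepsilon)N_F$. Also $\kappa_{i+1}\le\nu_i$, so the part of $\kappa$ outside its first $p$ rows and $q$ columns is contained in $\mu$.

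By (18), the added terms total at most a fixed power of $n$, times $\Xi_B^p\Xi_F^q$, times the probability that a Bose or Fermi particle number exceeds $1+\varepsilon$ times its mean. The derivative bounds above show that these centred numbers, rescaled by $g$ and $1/\sigma_F$ respectively, have bounded moments of all orders. By Markov's inequality the probability is smaller than any power of $1/n$, and the added terms are negligible. Hence, in the condensed phase,

$$\boxed{\ Z_N^{\rm cell}\sim\Xi_B^p\,\Xi_F^q\cdot\frac{\tilde C_{p-1}\,C_q\ g^{(p-1)(p-2)/2}}{2^{(p-1)q}\,\sigma_F^{q(q-1)/2}}\cdot\frac{f^\mu n^{|\mu|}}{|\mu|!}\ } \tag{25}$$

Finally we add up the cells. Suppose $I$ has cells of different types $(p',q')$ and $(p,q)$ with $p'\le p$ and $q'\le q$, and use the fugacity belonging to $(p,q)$. In either phase, and with the ground state included, each $h$ in (18) is at most $\Xi_B$ and each $e$ is at most $2\Xi_F$. The cell of smaller type thus contributes at most a power of $n$ times $z^{-N}\Xi_B^{p'}\Xi_F^{q'}$. This is exponentially negligible, since $\ln\Xi_B$ and $\ln\Xi_F$ are at least $\delta n$.

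This proves our second main result. *If $\rho$ differs from the finitely many critical densities of the maximal types, $Z_N^I$ is asymptotic to the sum of (22) or (25), as appropriate, over the cells of maximal type.* Within each type only the largest cores matter. For a hook statistics a single cell remains, of type $(p,q)$ and with empty core.

In the normal phase, a cell differs from the Bose–Fermi mixture by an explicit constant times

$$V^{\,|\mu|-[p(p-1)+q(q-1)]/4}.$$

In the condensed phase, the power of the volume multiplying $\Xi_B^p\Xi_F^q$ is

$$V^{\,|\mu|-(p-1)(p-2)/3-q(q-1)/4}.$$

The term with denominator $3$ comes from the non-Gaussian law (24) and first appears at $p=3$.

Several known cases provide checks. For $pq=0$ and empty core, (22) is the result of ref. 11, which also proceeds through contour integrals and a Riemann sum. When $\max_iy_i\to0$, (22) takes the form of the hook asymptotics of ref. 13. For parabosons of order two, Suranyi's formula $Z_{2P}=h_P^2$ gives $z^{-N}\Xi_B^2/(2\pi\sigma_B^2)$ below the critical density and $\Xi_B^2$ above it, in agreement with (22) and (25). For $p=q=1$, the factor $2^{-pq}$ is the $\frac12$ in (16).

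In summary, the Schur function expansion of ref. 4 can be summed for every hereditary statistics, with the result (9). The known parabose and parafermi formulae are its simplest instances, and (12) and (15) give the two kinds of $(p,q)$ statistics. Equations (22) and (25) determine the canonical partition function of a large system, including its constant factor, on both sides of the condensation point. The asymptotic analysis does not cover the critical densities themselves or the unrestricted statistics.
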